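\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Elo}{E_{\mathsf{lo}}}

\begin{document}

\title[Conjugacy of left-orderings of $\BS(1,n)$]{An elementary proof that conjugacy of left-orderings of $\BS(1,n)$ is bireducible with $E_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$, conjugacy of left-orderings of the Baumslag--Solitar group $\BS(1,n)$ is Borel bireducible with $E_0$, and hence is not smooth. We give a short, self-contained proof of this theorem of Calderoni--Clay and Ho--Le--Rossegger by writing down both reductions. It uses no dynamical realization, condensation criterion, hyperfiniteness theorem or dichotomy theorem.
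\end{abstract}

\maketitle

\section{Introduction}

A \emph{cone} of a countable group $G$ is a subsemigroup $P$ such that $G=P\sqcup P^{-1}\sqcup\{1\}$. Cones correspond to left-orderings and form a closed set $\LO(G)\subseteq2^G$. Let $\Elo(G)$ be the relation of conjugacy on $\LO(G)$.

Let $\N=\{1,2,\dots\}$, and let $E_0$ be eventual equality on $2^\N$. For equivalence relations $E$ and $E'$, write $E\le_BE'$ if some Borel map $\theta$ satisfies $x\mathrel Ey\iff\theta(x)\mathrel{E'}\theta(y)$. The relation $E$ is \emph{smooth} if this holds with $E'$ the equality relation on $\R$.

\begin{theorem}\label{main}
For every $n\ge2$,
\[
E_0\le_B\Elo(\BS(1,n))\le_BE_0 .
\]
In particular, $\Elo(\BS(1,n))$ is not smooth.
\end{theorem}

\subsection*{Previous proofs}
Calderoni and Clay \cite[Theorem~1.1]{CC} proved non-smoothness for all $n\ge2$ and bireducibility for $n=2$. Ho, Le and Rossegger \cite{HLR} proved bireducibility for all $n\ge 2$, and theirs is the simplest earlier proof we know. Both proofs have three ingredients.

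\begin{enumerate}
\item \emph{The lower bound.} Non-smoothness is obtained in \cite{CC} from a condensed ordering, using Osin's criterion and generic ergodicity; \cite{HLR} quotes this result. The Glimm--Effros dichotomy \cite{HKL} then provides a reduction from $E_0$.
\item \emph{Rivas's classification} of the left-orderings of $\BS(1,n)$ (\cite[Theorem~4.2]{Riv}; see also \cite{DNR}). Rivas proves it using dynamical realizations, H\"older's theorem and the uniqueness of an invariant Radon measure.
\item \emph{A hyperfiniteness theorem.} In \cite{CC} this comes from the theory of Borel asymptotic dimension \cite{CJMST}. In \cite{HLR} it is the Dougherty--Jackson--Kechris theorem on tail equivalence \cite[\S8]{DJK}. A further theorem of \cite{DJK} turns hyperfiniteness into a reduction to $E_0$.
\end{enumerate}

\subsection*{What is new}
Our contribution is the proof, which replaces each ingredient by a short direct argument.

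\begin{enumerate}
\item The lower bound is given by one formula (Section~\ref{lower}).
\item The classification is read off from a Dedekind cut, by comparing each group element with a power of a dilation (Lemma~\ref{cut}).
\item The reduction to $E_0$ records a sequence of affine maps. It is a reduction because these maps expand distances (Lemma~\ref{code}).
\end{enumerate}

Beyond elementary facts about real numbers and Borel maps, the only result used is Kolmogorov's zero--one law, to see that $E_0$ is not smooth. Section~\ref{thompson}, which is not needed for Theorem~\ref{main}, applies the same lower-bound construction to reprove the other theorem of \cite{CC}, on Thompson's group $F$.

We borrow several ideas. The cones $P_x$ below are Smirnov's \cite{Smi}, and the fact that $P_x$ determines $x$ is used in \cite{CC,HLR}. Observation \eqref{tail} is from \cite{HLR}. The first-entry times in Lemma~\ref{code} are a form of the marker method of \cite{SS,DJK}. Coding by sparse sets, and coding a sequence by its graph, are standard devices.

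\section{Notation}

Fix $n\ge2$, and put $A=\Z[1/n]$ and $G=\BS(1,n)=\langle a,b\mid bab^{-1}=a^n\rangle$. As usual, $a(x)=x+1$ and $b(x)=nx$ identify $G$ with the group of maps
\[
x\mapsto n^kx+r\qquad(k\in\Z,\ r\in A).
\]
(Every element has the form $b^{-i}a^mb^j$ with $i,j\ge0$, and this acts trivially only if $i=j$ and $m=0$.) For $r,c\in A$, the group contains the translation and the dilation
\[
t_r(x)=x+r,\qquad f_c(x)=c+n(x-c).
\]

The action of $G$ on $X=\R\setminus\Q$ is free. Write $\sim$ for its orbit relation. For $x\in X$ and $j\ge0$, let $x_j\in(0,1)$ be the fractional part of $n^jx$. The $x_j$ lie in the orbit of $x$, and they are distinct by freeness. Moreover,
\begin{equation}\label{tail}
x\sim y\iff x_i=y_j\text{ for some }i,j\ge0 ,
\end{equation}
because $y=n^kx+r$ gives $n^jy-n^{j+k}x\in\Z$ for all large $j$.

For $x\in\R$, let $P_x=\{g\in G:g(x)>x\}$. Then
\begin{equation}\label{cones}
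hP_xh^{-1}=P_{h(x)}\quad(h\in G),\qquad x=\sup\{c\in A:f_c\in P_x\},
\end{equation}
the latter because $f_c(x)>x$ exactly when $c<x$. For $x\in X$, freeness makes $P_x$ a cone and makes the map $X\to\LO(G)$, $x\mapsto P_x$, continuous. By \eqref{cones}, the cones $P_x$ and $P_y$ are conjugate if and only if $x\sim y$.

\section{The lower bound}\label{lower}

For $z\in2^\N$, put
\[
M_z=\{(2k+z_k)^2:k\in\N\},\qquad \xi(z)=\sum_{m\in M_z}n^{-m}.
\]
Write $=^*$ for equality of sets up to finitely many elements. Clearly $z\mathrel{E_0}w$ if and only if $M_z=^*M_w$. A nonzero integer is a difference of two squares in only finitely many ways, so for $d\in\Z$,
\begin{equation}\label{squares}
M_z+d=^*M_w\quad\Longrightarrow\quad d=0\ \text{ and }\ z\mathrel{E_0}w .
\end{equation}

The number $\xi(z)$ is irrational, since its base-$n$ expansion is not eventually periodic. If $z\mathrel{E_0}w$, then $\xi(z)-\xi(w)\in A$, so $\xi(z)\sim\xi(w)$. Conversely, suppose $\xi(z)\sim\xi(w)$. By \eqref{tail}, the two base-$n$ expansions eventually agree after a shift, so $z\mathrel{E_0}w$ by \eqref{squares}. Thus $z\mapsto P_{\xi(z)}$ is a continuous reduction of $E_0$ to $\Elo(G)$.

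The relation $E_0$ is not smooth. Indeed, by the zero--one law, an $E_0$-invariant Borel function $2^\N\to\R$ is almost surely constant for fair coin tossing, whereas each $E_0$-class is null. Hence $\Elo(G)$ is not smooth.

\section{The upper bound}

\begin{lemma}\label{cut}
All but countably many cones of $G$ are of the form $P_x$ or $P_x^{-1}$ with $x\in X$.
\end{lemma}

\begin{proof}
Let $P$ be a cone. Replacing $P$ by $P^{-1}$ if necessary, assume $t_1\in P$. Then $t_r\in P$ for all $r>0$ in $A$, since some positive power of $t_r$ is a positive power of $t_1$. Two maps of equal slope differ by a translation, so:
\begin{itemize}
\item[$(*)$] if $h\in P$, and $g\in G$ has the same slope as $h$ and exceeds $h$ at some point, then $g\in P$.
\end{itemize}
In particular, $\{c\in A:f_c\in P\}$ is closed downwards in $A$. Let $x\in[-\infty,+\infty]$ be its supremum. Then $f_c\in P$ for $c<x$, and $f_c^{-1}\in P$ for $c>x$. Hence
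\[
f_c^{\,k}\in P\quad\text{whenever $k\ne0$ and }k(x-c)>0 .
\]

Suppose $x$ is finite. We claim that $P_x\subseteq P$. Let $g\in P_x$ have slope $n^k$. If $k=0$, then $g=t_r$ with $r>0$, so $g\in P$. Otherwise, choose $c\in A$ with $k(x-c)>0$ and so close to $x$ that
\[
f_c^{\,k}(x)=x+(n^k-1)(x-c)<g(x).
\]
Then $g\in P$ by $(*)$, which proves the claim.

It follows that $P$ is the union of $P_x$ and a cone of the stabilizer of $x$. If $x$ is irrational, this says $P=P_x$. If $x$ is rational, it leaves at most two choices for $P$, because the slope embeds the stabilizer in the cyclic group $n^\Z$.

Finally, suppose $x=\pm\infty$, and let $g$ have slope $n^k$ with $\pm k>0$. Then $f_c^{\,k}\in P$ for every $c\in A$, and $f_c^{\,k}(0)=(1-n^k)c<g(0)$ for a suitable $c$. So $g\in P$ by $(*)$. This decides the sign of every element that is not a translation, leaving at most one choice of $P$ for each of $x=\pm\infty$.
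\end{proof}

\begin{lemma}\label{code}
There are Borel maps $\gamma_k\colon X\to G$, $k\in\N$, such that $x\sim y$ if and only if $\gamma_k(x)=\gamma_k(y)$ for all large $k$.
\end{lemma}

\begin{proof}
For $x\in X$, define
\[
\ell(x)=\liminf_{j\to\infty}x_j,\qquad
p_k(x)=\min\{j:0<|x_j-\ell(x)|<1/k\},\qquad
u_k(x)=x_{p_k(x)} .
\]
The minimum exists because the $x_j$ are distinct and accumulate at $\ell(x)$. The sequence $p_k(x)$ is nondecreasing in $k$. It tends to infinity, because each $j$ satisfies the defining inequalities for only finitely many $k$.

Let $\gamma_k(x)$ be the unique element of $G$ sending $u_k(x)$ to $u_{k+1}(x)$. It is multiplication by $n^{p_{k+1}(x)-p_k(x)}$ followed by an integer translation. The functions $\ell$, $p_k$ and $u_k$ are Borel by their definitions, hence so is $\gamma_k$.

Suppose $x\sim y$. By \eqref{tail}, the sequences $(x_j)$ and $(y_j)$ become identical once a finite initial segment is deleted from each. So $\ell(x)=\ell(y)$. For large $k$, the indices $p_k(x)$ and $p_k(y)$ lie beyond the deleted segments, and therefore $u_k(x)=u_k(y)$. Thus $\gamma_k(x)=\gamma_k(y)$ for large $k$.

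Conversely, suppose $\gamma_k(x)=\gamma_k(y)$ for all $k\ge K$. For $k>K$, the map $\gamma_{k-1}(x)\cdots\gamma_K(x)$ sends $u_K(x)$ to $u_k(x)$ and $u_K(y)$ to $u_k(y)$. Hence
\[
n^{p_k(x)-p_K(x)}\,|u_K(x)-u_K(y)|=|u_k(x)-u_k(y)|<1 .
\]
Letting $k\to\infty$ gives $u_K(x)=u_K(y)$, so $x\sim y$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The set $Y=\{P_x^{\varepsilon}:x\in X,\ \varepsilon=\pm1\}$ is invariant under conjugation, and its complement in $\LO(G)$ is countable by Lemma~\ref{cut}. On $Y$, both $\varepsilon$ and $x$ are Borel functions of the cone: $\varepsilon$ records whether the cone contains $t_1$, and $x$ is then given by \eqref{cones}. Also, $P_x^\varepsilon$ and $P_y^{\delta}$ are conjugate exactly when $\varepsilon=\delta$ and $x\sim y$.

Assign to $P_x^\varepsilon\in Y$ the sequence $\bigl((\varepsilon,\gamma_k(x))\bigr)_{k\in\N}$. Give each conjugacy class outside $Y$ a new symbol of its own, and assign to its members the constant sequence with that symbol. This defines a Borel map $\LO(G)\to C^\N$, where $C$ is countable. By Lemma~\ref{code}, two cones are conjugate if and only if their sequences are eventually equal.

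Two sequences in $C^\N$ are eventually equal if and only if their graphs, which are subsets of $\N\times C$, differ by a finite set. Passing to graphs and identifying $\N\times C$ with $\N$ gives $\Elo(G)\le_BE_0$.
\end{proof}

\section{The same lower bound for Thompson's group}\label{thompson}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes in $2^\Z$. We use one standard fact \cite[Lemma~4.2]{CFP}: given a dyadic $e\in(0,1)$ and two finite sets of dyadics in $(e,1)$ of the same size, some element of $F$ fixes $[0,e]$ pointwise and maps the first set onto the second.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{CC}}]
There is a continuous reduction of $E_0$ to $\Elo(F)$. In particular, $\Elo(F)$ is not smooth.
\end{theorem}

\begin{proof}
We vary the signs in the classical ordering by the first nontrivial slope \cite{Che}; compare \cite[Example~1.1]{Riv}. Let $D=\Z[1/2]\cap[0,1)$. For $g\in F\setminus\{1\}$, let $s(g)\in D$ be the largest $s$ such that $g$ fixes $[0,s]$ pointwise. Let $\lambda(g)\ne1$ be the right slope of $g$ at $s(g)$. For $S\subseteq D$, put
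\[
Q_S=\{g\ne1:\ \lambda(g)>1\iff s(g)\in S\}.
\]
Inversion preserves $s$ and inverts $\lambda$. If $s(g)<s(h)$, then $gh$ and $hg$ have the same $s$ and $\lambda$ as $g$. If $g,h\in Q_S$ and $s(g)=s(h)$, then their slopes at this point lie on the same side of $1$ and multiply. So $Q_S$ is a cone.

Since $s(hgh^{-1})=h(s(g))$ and $\lambda(hgh^{-1})=\lambda(g)$, we have $hQ_Sh^{-1}=Q_{h(S)}$. Every point of $D$ is $s(g)$ for some $g$: starting at that point, use slopes $2,1,\frac12$ on consecutive intervals of small dyadic lengths $\eta,\eta,2\eta$, and take the identity elsewhere. So $S\mapsto Q_S$ is a continuous equivariant injection $2^D\to\LO(F)$.

Put $S_z=\{2^{-m}:m\in M_z\}$. If $z\mathrel{E_0}w$, then for some dyadic $e\in(0,1)$ the sets $S_z$ and $S_w$ agree on $[0,e]$ and have the same finite number of points in $(e,1)$. Hence $h(S_z)=S_w$ for some $h\in F$. Conversely, suppose $h(S_z)=S_w$. Near $0$ we have $h(t)=2^{-d}t$ for some $d\in\Z$. Thus $M_z+d=^*M_w$, and $z\mathrel{E_0}w$ by \eqref{squares}. The required reduction is $z\mapsto Q_{S_z}$.
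\end{proof}

\begin{remark}
Calderoni and Clay ask whether $\Elo(F)$ is hyperfinite \cite[\S4]{CC}. The coin-tossing measure on $2^D$ is $F$-invariant, and the action is free almost everywhere because each $g\neq1$ has an infinite orbit in $D$. If a countable group has an almost everywhere free, probability-preserving action with hyperfinite orbit relation, then it is amenable (see \cite{JKL}). The embedding $S\mapsto Q_S$ therefore shows that hyperfiniteness of $\Elo(F)$ would imply amenability of $F$. Granting the nonamenability of $F$, proved in the recent preprints \cite{OAI,KL}, the answer to their question is no.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CC} F.~Calderoni and A.~Clay, \emph{Condensation and left-orderable groups}, arXiv:2312.04993.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

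\bibitem{Che} C.~G.~Chehata, \emph{An algebraically simple ordered group}, Proc. London Math. Soc. (3) \textbf{2} (1952), 183--197.

\bibitem{CJMST} C.~Conley, S.~Jackson, A.~Marks, B.~Seward and R.~Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem{DNR} B.~Deroin, A.~Navas and C.~Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem{DJK} R.~Dougherty, S.~Jackson and A.~S.~Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{HKL} L.~Harrington, A.~S.~Kechris and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem{HLR} M.-C.~Ho, K.~Le and D.~Rossegger, \emph{Algorithmic aspects of left-orderings of solvable Baumslag--Solitar groups via its dynamical realization}, arXiv:2405.08442.

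\bibitem{JKL} S.~Jackson, A.~S.~Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{KL} S.-h.~Kim and Y.~Lodha, \emph{A note on the proof of nonamenability of $F$}, arXiv:2610.18360.

\bibitem{OAI} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Riv} C.~Rivas, \emph{On spaces of Conradian group orderings}, J. Group Theory \textbf{13} (2010), 337--353; arXiv:0907.4340.

\bibitem{SS} T.~Slaman and J.~Steel, \emph{Definable functions on degrees}, Cabal Seminar 81--85, Lecture Notes in Math. \textbf{1333}, Springer, 1988, 37--55.

\bibitem{Smi} D.~M.~Smirnov, \emph{Right-ordered groups}, Algebra i Logika \textbf{5} (1966), no.~6, 41--59.

\end{thebibliography}

\end{document}
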